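\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\begin{document}
\title[The Kunz-Souillard Bound Without Densities]{The Kunz-Souillard Bound Without Densities: Continuum Localization over an Arbitrary Bounded Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on the line whose potential is an arbitrary bounded function plus an Anderson-type term with bounded independent couplings and a compactly supported single-site potential of any sign. For identically distributed couplings, we show that the expected eigenfunction correlators decay exponentially on every compact energy interval as soon as the distribution has infinite support, and that this can fail for every finitely supported distribution. The spectrum is almost surely pure point for all non-trivial distributions, even if the variances decay like $|n|^{-2\alpha}$ with $\alpha<1/2$. The proofs rest on a version of the Kunz-Souillard inequality that requires no regularity of the couplings.
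\end{abstract}

\maketitle

\section{Introduction}

The method of Kunz and Souillard \cite{ks} bounds the expected eigenfunction correlator of a one-dimensional random operator by a product of norms of local averaging operators. It needs no translation invariance, so it tolerates a deterministic background. Damanik and Stolz \cite{ds} brought the method to the continuum. They proved exponential decay of the correlators under three hypotheses: the couplings have a continuous, compactly supported density; the single-site potential lives in one unit cell, where it is positive on an interval and zero elsewhere; and the restrictions of the background to the unit cells form a relatively compact subset of $L^\infty$.

The density is built into the method, whose first step is a change of variables in the couplings. In this paper we replace that step by a deterministic inequality. This lets us remove all three hypotheses and determine exactly which distributions the theorem of \cite{ds} then holds for.

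Our model is
\begin{equation}\label{model}
H_\omega=-\frac{d^2}{dx^2}+W_0(x)+\sum_{n\in\Z}\omega_n f(x-n)
\end{equation}
in $L^2(\R)$, under the following standing assumptions.

The background $W_0$ is any real function in $L^\infty(\R)$.

The single-site potential $f\in L^\infty(\R)$ is real, compactly supported and not almost everywhere zero. It may change sign, and its translates may overlap.

The couplings $\omega_n$ are independent and take values in a fixed interval $[-M,M]$. We write $\sigma_n^2$ for the variance of $\omega_n$.

For $x\in\Z$ put $\chi_x=\chi_{[x-1,x]}$. For $x,y\in\Z$ and a Borel set $U\subset\R$, the correlator is
$$
\rho(x,y;U)=\E\Big(\sup\big\{\|\chi_x\, g(H_\omega)\chi_y\| : g \text{ Borel},\ |g|\le\chi_U\big\}\Big).
$$
Throughout, $E_{max}>0$ and $I=[-E_{max},E_{max}]$. The main theorem is a dichotomy.

\begin{theorem}\label{main}
Let the $\omega_n$ have a common distribution $\nu$.

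{\rm (a)} If $\supp\nu$ is infinite, then for all $W_0$, $f$ and $E_{max}$ there are $C<\infty$ and $\eta>0$ with
\begin{equation}\label{dynloc}
\rho(x,y;I)\le Ce^{-\eta|x-y|},\qquad x,y\in\Z .
\end{equation}
The constants depend on $W_0$ only through an upper bound for $\|W_0\|_\infty$.

{\rm (b)} If $\supp\nu$ is finite, then there are $E_{max}$ and $f\ge0$ with $\supp f\subset[-1,0]$ such that, for $W_0=0$,
$$
\liminf_{y\to\infty}\, y\,\rho(0,y;I)>0 .
$$
\end{theorem}

Part (a) includes singular continuous and purely atomic distributions. As usual, \eqref{dynloc} gives dynamical localization in expectation and pure point spectrum with exponentially decaying eigenfunctions \cite{aenss}.

The obstruction in (b) is a critical energy at which all transfer matrices are bounded. For a general background such energies can move from cell to cell, so no fixed discrete set need contain them. Nevertheless they produce no continuous spectrum, even when the randomness decays.

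\begin{theorem}\label{specloc}
Suppose that $\sigma_n^2\ge c_0(1+|n|)^{-2\alpha}$ for some $c_0>0$ and $0\le\alpha<1/2$. Then, almost surely, $H_\omega$ has pure point spectrum. Moreover, almost surely, for every $0<\zeta<1-2\alpha$, all but finitely many of the eigenvalues in any bounded interval have eigenfunctions that are $O(e^{-|x|^\zeta})$.
\end{theorem}

The case $\alpha=0$ contains the Bernoulli-Anderson model over every bounded background. Taking $f$ smooth and $\omega_n=\pm\epsilon(1+|n|)^{-\alpha}$ with random signs and $1/p<\alpha<1/2$, we obtain a stronger form of the answer given in \cite{ds} to a question of Colding and Deift.

\begin{coro}\label{cor}
Let $W_0$ be bounded, $k\ge0$ and $p>2$. There are smooth potentials $V$ with $\|V\|_{C^k}+\|V\|_{L^p}$ arbitrarily small for which the spectrum of $-d^2/dx^2+W_0+V$ is pure point.
\end{coro}

For $W_0=0$, a square integrable perturbation leaves absolutely continuous spectrum \cite{dk}. Hence the corollary is false for $p=2$, and the threshold $1/2$ in Theorem~\ref{specloc} cannot be raised. For a related genericity statement on the lattice, see \cite{ad}.

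Damanik and Stolz asked for a quantitative version of their contraction estimate, with a view to a continuum form of Simon's work \cite{simon} on decaying randomness. Proposition~\ref{gap} is such an estimate, for pairs of adjacent cells. It leads to the following bound in terms of
$$
S(x,y)=\sum_{x<n<y}s_n,\qquad s_n=\min(\sigma_n^2,\sigma_{n+1}^2).
$$

\begin{theorem}\label{quant}
Let $\supp f\subset[-1,0]$. There are $N,C,c>0$, depending only on $f$, $M$, $\|W_0\|_\infty$ and $E_{max}$, with the following property. For all integers $x<y$ and all $0<\delta\le1$ there is a set $Z\subset\R$ of at most $N$ points such that
$$
\rho\big(x,y;\{E\in I:\dist(E,Z)\ge2\delta\}\big)\le C\delta^{-1}(y-x)^5\,e^{-c\delta^N S(x,y)} .
$$
\end{theorem}

We now compare these statements with earlier work. For periodic background and i.i.d.\ couplings, Hamza, Sims and Stolz \cite{hss} proved \eqref{dynloc} assuming a bounded density. Damanik, Sims and Stolz \cite{dss} treated all non-trivial bounded distributions, again with periodic background and non-overlapping sites. They obtained exponential spectral localization, and a weaker form of dynamical localization off a discrete set of energies. For decaying randomness with $W_0=0$, pure point spectrum goes back to \cite{kls}, and dynamical localization was shown by Bourget, Moreno Flores and Taarabt \cite{bmt} for $f\ge0$ and couplings with a bounded density. In their settings, \cite{dss} and \cite{bmt} reach the endpoint $\zeta=1-2\alpha$, which Theorem~\ref{specloc} does not claim.

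On the lattice, singular distributions were first handled in \cite{ckm,svw}, and exponential dynamical localization in expectation for the i.i.d.\ model is due to Ge and Zhao \cite{gz}. The closest non-stationary result is that of Gorodetski and Kleptsyn \cite{gk}. They prove almost sure spectral and dynamical localization for bounded independent lattice potentials whose variances are bounded below. Their theorem on matrix products, together with Proposition~\ref{nonzero}(a) below, should give almost sure statements in the setting of Theorem~\ref{main}(a). It does not assert a bound in expectation, and it requires a non-degeneracy condition, uniform in site and energy, that can fail under the hypothesis of Theorem~\ref{specloc}.

Our averaging operators come from the unitary action of $\SL_2(\R)$ on $L^2$ of the projective line. Its use goes back to Furstenberg \cite{fur}; it was applied to Bernoulli models by Shubin, Vakilian and Wolff \cite{svw} and to non-stationary products by Goldsheid \cite{gol}. The main new step is Proposition~\ref{master}, which passes from the norms of these operators directly to the correlators, without spectral averaging over the couplings and without multi-scale analysis.

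Section~\ref{s.reduction} proves that proposition and reduces Theorems~\ref{main}(a) and~\ref{quant} to norm bounds. Section~\ref{s.pp} does the same for Theorem~\ref{specloc}. The norm bounds are established in Sections~\ref{s.gap} and~\ref{s.background}, and Theorem~\ref{main}(b) in Section~\ref{s.finite}. Appendix~\ref{s.appA} contains a non-degeneracy result needed in Section~\ref{s.background}. Appendix~\ref{s.appB} states the classical facts that we quote.

\section{Reduction to Bounds on Averaging Operators}\label{s.reduction}

\subsection{Conventions and Weyl Solutions}

From now on we assume $\supp f\subset[-1,0]$. For Theorems~\ref{main}(a) and~\ref{specloc} this is no loss, by a freezing argument like that of \cite{dgk}. Indeed, after relabeling the couplings we have $\supp f\subset[-k,0]$ for an integer $k\ge 1$. Condition on the $\omega_n$ with $n\notin k\Z$ and add their contribution to $W_0$, which stays uniformly bounded. Rescale $x$ by the factor $k$, apply the theorems, and use Fubini's theorem. (The set of $\omega$ for which the conclusion of Theorem~\ref{specloc} fails is analytic, hence measurable.)

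Unless stated otherwise, $C$ and $c$ are positive constants depending only on $f$, $M$, $E_{max}$ and a bound for $\|W_0\|_\infty$. We write $U_\delta=\{E:\dist(E,U)\le\delta\}$, so that $I_1=[-E_{max}-1,E_{max}+1]$. For a solution $u$ of the differential equation $H_\omega u=zu$, let $\bu=(u,u')$, and define the transfer matrix by $\bu(t)=T(t,s;z)\bu(s)$. Estimates involving $z$ are for $|z|\le E_{max}+2$. In this range $\|T(t,s;z)\|\le e^{\Gamma|t-s|}$ for a constant $\Gamma$ (Lemma~\ref{apriori}).

For non-zero $v,w\in\C^2$ let
$$
v\wedge w=v_1w_2-v_2w_1,\qquad d(v,w)=\frac{|v\wedge w|}{|v||w|},\qquad \Phi(v)=\frac{\im(\bar v_1v_2)}{|v|^2}.
$$
With the metric $d$, the complex projective line is a round sphere of diameter one with its chordal distance. The function $\Phi$ is the height on this sphere, and the real directions form the equator. In particular $|\Phi(v)-\Phi(w)|\le d(v,w)$. A matrix $A\in\SL_2(\C)$ acts with Lipschitz constant at most $\|A\|^2$. Put
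$$
G(v,w)=\frac{v_1w_1+v_2w_2}{w\wedge v}=-\frac1{m_-+m_+}+\frac1{m_-^{-1}+m_+^{-1}},
$$
where $m_-=-v_2/v_1$ and $m_+=w_2/w_1$. Then
\begin{equation}\label{G}
|G(v,w)|\le 1/d(v,w),\qquad \im G(v,w)>0\ \text{ if }\ \Phi(v)<0<\Phi(w).
\end{equation}

Let $H^L_\omega$ be the operator \eqref{model} on $[-L,L]$ with Dirichlet conditions, and let $u_\pm(\cdot,z)$ be the solutions with $\bu_\pm(\pm L)=(0,1)$. We also allow $L=\infty$ when $\im z>0$; then $u_\pm$ is a non-zero solution that is square integrable at $\pm\infty$. Set
$$
R_\pm(t,z)=|\bu_\pm(t,z)|,\qquad \mathcal W(z)=\bu_+\wedge\bu_-,
$$
$$
\vartheta(t,z)=d\big(\bu_-(t,z),\bu_+(t,z)\big)=\frac{|\mathcal W(z)|}{R_-(t,z)R_+(t,z)} .
$$
Let $\mu_t$ be the measure representing the Herglotz function $z\mapsto G(\bu_-(t,z),\bu_+(t,z))$; see Lemma~\ref{weyl}.

\begin{lemma}\label{angle}
Let $|t|\le L-1$, $z=E+i\varepsilon$ with $\varepsilon>0$, and $r>0$. Then
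\begin{equation}\label{flux}
\Phi(\bu_-(t,z))\le-c\varepsilon,\qquad \Phi(\bu_+(t,z))>0,\qquad \vartheta(t,z)\ge c\varepsilon,
\end{equation}
and
\begin{equation}\label{mass}
\mu_t([E-r,E+r])\le\frac{r^2+\varepsilon^2}{\varepsilon\,\vartheta(t,z)} .
\end{equation}
\end{lemma}

\begin{proof}
Every solution satisfies $(\im\bar uu')'=-\varepsilon|u|^2$. Integrating from $\mp L$ and using Lemma~\ref{apriori} gives the first two inequalities in \eqref{flux}, and they imply the third. By \eqref{G},
$$
\int\frac{\varepsilon\,d\mu_t(E')}{(E'-E)^2+\varepsilon^2}\le\im G(\bu_-(t,z),\bu_+(t,z))\le\frac1{\vartheta(t,z)},
$$
which gives \eqref{mass}.
\end{proof}

\subsection{A Deterministic Bound in Finite Volume}

Fix integers $x<y$, put $\ell=y-x$, and let $L<\infty$ satisfy $|x|,|y|\le L-1$. For $t\in[x,y]$ define
$$
F_t^-(z)=\frac{R_-(x,z)}{R_-(t,z)},\qquad F_t^+(z)=\frac{R_+(y,z)}{R_+(t,z)},\qquad F_t=F_t^-F_t^+ .
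$$
The squares of $F_t^\pm$ are familiar from Carmona's formula for spectral measures \cite{car}. What matters here is that $F_t^-$ depends only on the potential to the left of $t$, and $F_t^+$ only on the potential to the right.

Let $E_k$ and $\psi_k$ be the eigenvalues and normalized eigenfunctions of $H^L_\omega$.

\begin{lemma}\label{determ}
Let $0<\delta\le1$ and $U_\delta\subset I_1$. Then, for every $\omega$,
$$
\sum_{E_k\in U}\|\chi_x\psi_k\|\,\|\chi_y\psi_k\|\le C\delta^{-1}\ell^3\sum_{n=x}^y\int_{U_\delta}F_n(E)\,dE .
$$
\end{lemma}

\begin{proof}
Fix an eigenvalue $E\in U$. We first choose a scale adapted to it. The function
$$
\Theta(\varepsilon)=\max_{x\le s\le y}\vartheta(s,E+i\varepsilon)
$$
is continuous for $\varepsilon\ge 0$, and $\Theta(0)=0$. By \eqref{flux}, $\Theta(\delta/(4\ell))\ge c_1\delta/\ell$ for a constant $c_1>0$. Hence there are $0<\varepsilon\le\delta/(4\ell)$ and $t\in[x,y]$ such that, with $z=E+i\varepsilon$,
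\begin{equation}\label{scale}
\vartheta(t,z)=\Theta(\varepsilon)=c_1\delta/\ell .
\end{equation}
Put $r=4\ell\varepsilon\le\delta$ and $J=[E-r,E+r]\subset U_\delta$.

Write the differential equation as $\bu'=\mathsf A\bu$. Then $(\log|\bu|)'=\re\langle\bu,\mathsf A\bu\rangle/|\bu|^2$ is a Lipschitz function of the direction of $\bu$. So \eqref{scale} gives
$$
\Big|\frac{d}{ds}\log\frac{R_-(s,z)}{R_+(s,z)}\Big|\le C\vartheta(s,z)\le \frac C\ell\quad\text{on }[x,y],
$$
and therefore $R_+(x,z)R_-(y,z)\le CR_-(x,z)R_+(y,z)$. By Lemmas~\ref{apriori} and~\ref{weyl}, the Cauchy-Schwarz inequality and \eqref{mass},
\begin{align}
\sum_{E_k\in J}\|\chi_x\psi_k\|\,\|\chi_y\psi_k\|
&\le C\sqrt{\mu_x(J)\mu_y(J)}\le\frac{C\ell^2\varepsilon}{\sqrt{\vartheta(x,z)\vartheta(y,z)}}\nonumber\\
&\le C\ell^2\varepsilon\,\frac{R_-(x,z)R_+(y,z)}{|\mathcal W(z)|}
=C\ell^2\varepsilon\,\frac{F_t(z)}{\vartheta(t,z)}\label{cluster}\\
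&\le C\delta^{-1}\ell^3\,\varepsilon F_t(z).\nonumber
\end{align}

Next we return to real energies. For $\im z'\ge0$, the signs of $\Phi(\bu_\pm)$ show that $R_\pm\le|u_\pm\mp iu_\pm'|\le\sqrt2R_\pm$. Thus
$$
\tilde F(z')=\frac{R_-(x,z')R_+(y,z')}{|(u_-+iu_-')(t,z')|\,|(u_+-iu_+')(t,z')|}
$$
satisfies $\tilde F\le F_t\le2\tilde F$. The function $\log\tilde F$ is subharmonic in the upper half-disc with diameter $J$. On the closed half-disc it is continuous and bounded in modulus by $C\ell$.

Seen from $z$, the semicircle has harmonic measure $p=\frac4\pi\arctan(\varepsilon/r)\le1/(\pi\ell)$. On $J$, harmonic measure is dominated by that of the half-plane, so it has density at most $1/(\pi\varepsilon)$. Let $\varpi$ be its restriction to $J$, normalized to mass one. By subharmonicity and Jensen's inequality,
$$
\log\tilde F(z)\le\int_J\log\tilde F\,d\varpi+Cp\ell\le\log\int_J\tilde F\,d\varpi+C .
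$$
Hence $\varepsilon F_t(z)\le C\int_JF_t\le C\int_JF_{\lfloor t\rfloor}$. With \eqref{cluster} this gives
$$
\sum_{E_k\in J}\|\chi_x\psi_k\|\,\|\chi_y\psi_k\|\le C\delta^{-1}\ell^3\sum_{n=x}^y\int_JF_n(E')\,dE'.
$$

We have constructed one interval $J$ for each of the finitely many eigenvalues in $U$. A minimal subfamily with the same union covers no point more than twice. Summing over this subfamily proves the lemma.
\end{proof}

\subsection{The Averaging Operators}

Let $\mathcal H$ be the space of even functions on $\R^2\setminus\{0\}$ that are homogeneous of degree $-1$, with the $L^2$-norm for normalized arc length on the unit circle. For $A\in\SL_2(\R)$, the map $v\mapsto Av/|Av|$ of the circle has derivative $|Av|^{-2}$. Hence $(\Pi(A)\phi)(v)=\phi(A^{-1}v)$ defines a unitary representation on $\mathcal H$. For integers $m\le n$ and real $E$, let
$$
K_{m,n}(E)=\E\,\Pi(T(n,m;E)),\qquad \gamma_n(E)=1-\|K_{n-1,n+1}(E)\|^2\in[0,1].
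$$
Under the hypotheses of \cite{ds}, the adjoint of $K_{n-1,n}(E)$ is the operator called $L_0$ there.

By independence, $K_{m,n}=K_{k,n}K_{m,k}$ for $m\le k\le n$. Group the cells into adjacent pairs in each of the two possible ways and take the geometric mean of the resulting bounds. This gives
\begin{equation}\label{product}
\|K_{m,n}(E)\|\le\prod_{m<k<n}\|K_{k-1,k+1}(E)\|^{1/2}\le\exp\Big(-\frac14\sum_{m<k<n}\gamma_k(E)\Big).
\end{equation}
The unit vector $\phi_0(v)=|v|^{-1}$ satisfies $\langle\Pi(A)\phi_0,\phi_0\rangle\ge\|A\|^{-1}$. Consequently, for all non-random $B,B'\in\SL_2(\R)$,
\begin{equation}\label{anti}
\E\,\|B\,T(n,m;E)B'\|^{-1}\le\langle\Pi(B)K_{m,n}(E)\Pi(B')\phi_0,\phi_0\rangle\le\|K_{m,n}(E)\| .
\end{equation}

\begin{lemma}\label{average}
For each integer $n\in[x,y]$ there are functions $h_\pm\ge0$ with $\int_{I_1}h_\pm\le C\ell$ such that, for $E\in I_1$,
$$
\big(\E F_n^-(E)\big)^2\le\|K_{x,n}(E)\|\,h_-(E),\qquad \big(\E F_n^+(E)\big)^2\le\|K_{n,y}(E)\|\,h_+(E).
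$$
\end{lemma}

\begin{proof}
We treat $F_n^-$. The other case is its mirror image, with $K_{n,y}^*$ in place of $K_{x,n}$. Let $v=\bu_-(x,E)/R_-(x,E)$, $v^\perp=(-v_2,v_1)$ and $T=T(n,x;E)$. Then $F_n^-(E)=|Tv|^{-1}$, and $T$ is independent of $v$. Let $T'$ be a further independent copy of $T$, and put
$$
Q=\frac{|Tv^\perp|}{|Tv|},\qquad Q'=\frac{|T'v^\perp|}{|T'v|}.
$$
From $T^{-1}w=(w\wedge Tv^\perp)v+(Tv\wedge w)v^\perp$ we get $\|T'T^{-1}\|\le|Tv^\perp||T'v|+|Tv||T'v^\perp|$, that is,
$$
\frac1{|Tv|\,|T'v|}\le\frac{Q+Q'}{\|T'T^{-1}\|}.
$$
In the term containing $Q$, integrate first over $T'$ and use \eqref{anti}. The other term has the same expectation, because $\|T'T^{-1}\|=\|TT'^{-1}\|$. Thus
$$
(\E F_n^-)^2\le\E\Big[\big(\E[\,|Tv|^{-1}\mid v\,]\big)^2\Big]=\E\frac1{|Tv|\,|T'v|}\le2\|K_{x,n}(E)\|\,\E Q .
$$

It remains to show that $\int_{I_1}Q\,dE\le C\ell$ for every $\omega$. Let $b(z)=T(x,n;z)(1,i)$ and $\mathcal G(z)=G(\bu_-(x,z),b(z))$. For $\im z>0$ the quantity $\im\bar uu'$ decreases along solutions, so $\Phi(b(z))>0$. By \eqref{G} and \eqref{flux}, $\mathcal G$ is a Herglotz function with $|\mathcal G(i)|\le C$. For real $E$,
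$$
|\mathcal G(E)|=\frac{|b\wedge v^\perp|}{|b\wedge v|}=\frac{|(1,i)\wedge Tv^\perp|}{|(1,i)\wedge Tv|}=Q .
$$
On $I_1$ we have $Q\le e^{2\Gamma\ell}$, so $Q\le e^\Gamma Q^s$ for $s=1-1/(2\ell)$. Since $\cos(\pi s/2)\ge1/(2\ell)$, Kolmogorov's inequality (Lemma~\ref{kolm}) gives $\int_{I_1}Q\le C\ell$.
\end{proof}

The two lemmas combine to a Kunz-Souillard bound for arbitrary distributions.

\begin{prop}\label{master}
For integers $x<y$, Borel sets $U\subset I$ and $0<\delta\le1$,
$$
\rho(x,y;U)\le C\delta^{-1}(y-x)^5\exp\Big(-\frac18\inf_{E\in U_\delta}\sum_{x<n<y}\gamma_n(E)\Big).
$$
\end{prop}

\begin{proof}
Let $U'$ be the open $\delta/2$-neighborhood of $U$. As $L\to\infty$, $H^L_\omega\oplus0\to H_\omega$ in the strong resolvent sense. For unit vectors $\phi,\phi'$, the complex spectral measures associated with $\chi_x\phi$ and $\chi_y\phi'$ therefore converge vaguely. Total variation on an open set is lower semicontinuous under vague convergence, so
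$$
\sup_{|g|\le\chi_U}\|\chi_xg(H_\omega)\chi_y\|\le\liminf_{L\to\infty}\sum_{E_k\in U'}\|\chi_x\psi_k\|\,\|\chi_y\psi_k\| .
$$
By Fatou's lemma and Lemma~\ref{determ}, applied to $U'$ and $\delta/2$,
$$
\rho(x,y;U)\le C\delta^{-1}\ell^3\liminf_{L\to\infty}\sum_{n=x}^y\int_{U_\delta}\E F_n(E)\,dE .
$$
The factors $F_n^-$ and $F_n^+$ are independent. By Lemma~\ref{average} and the Cauchy-Schwarz inequality, the $n$-th integral is at most
$$
C\ell\sup_{E\in U_\delta}\big(\|K_{x,n}(E)\|\,\|K_{n,y}(E)\|\big)^{1/2}.
$$
Now apply \eqref{product}. The one missing term $\gamma_n\le1$ only changes $C$.
\end{proof}

\subsection{Proof of Theorems~\ref{main}(a) and~\ref{quant}}

The following norm bounds are proved in Section~\ref{s.background}.

\begin{prop}\label{norms}
{\rm (a)} If the $\omega_n$ have a common distribution $\nu$ with infinite support, then $\gamma_n(E)\ge c$ for all $n\in\Z$ and $E\in I_1$. Here $c$ also depends on $\nu$.

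{\rm (b)} There is a constant $N$ such that, for all integers $x<y$ and all $0<\delta\le1$, there is a set $Z$ of at most $N$ points with
$$
\sum_{x<n<y}\gamma_n(E)\ge c\delta^NS(x,y)\qquad\text{whenever }E\in I_1,\ \dist(E,Z)\ge\delta .
$$
\end{prop}

Theorem~\ref{quant} follows by inserting part (b) into Proposition~\ref{master}. Part (a) and Proposition~\ref{master}, with $U=I$ and $\delta=1$, give $\rho(x,y;I)\le C(y-x)^5e^{-c(y-x)}$ for $x<y$. Since $\rho$ is symmetric in $x,y$ and at most one, this proves Theorem~\ref{main}(a). \qed

\section{Moving Exceptional Energies and Pure Point Spectrum}\label{s.pp}

The set $Z$ in Proposition~\ref{norms}(b) changes with the length scale. To prove Theorem~\ref{specloc} we must show that the energies which come close to it on infinitely many scales carry no continuous spectrum. In this section $L=\infty$, and $\bar\mu=\E\mu_0$. By Lemma~\ref{angle}, $\bar\mu(I)<\infty$.

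We start with a Wegner-type estimate. The idea of deriving one from the norm of an averaging operator appears in \cite{svw}.

\begin{lemma}\label{wegner}
There is a constant $C_1$ such that, for $E\in I$, integers $\ell\ge1$ and $\varepsilon=e^{-C_1\ell}$,
$$
\bar\mu([E-\varepsilon,E+\varepsilon])\le C\ell\,\|K_{0,\ell}(E)\|+2e^{-\ell}.
$$
\end{lemma}

\begin{proof}
Let $z=E+i\varepsilon$, $\Lambda=e^{\Gamma\ell}$ and $C_1\ge2$. By Lemma~\ref{angle}, $\mu_0([E-\varepsilon,E+\varepsilon])\le2\varepsilon/\vartheta(0,z)\le C$. It is therefore enough to show that the event $\vartheta(0,z)\le\sqrt\varepsilon$ has probability at most $C\ell\|K_{0,\ell}(E)\|$.

Condition on the $\omega_n$ with $n\notin\{1,\dots,\ell\}$. This fixes the directions of $\bu_-(0,z)$ and $\bu_+(\ell,z)$. Let $v$ and $w$ be real unit vectors nearest to them in the metric $d$. Since $\bu_-$ and $\bu_+$ lie on opposite sides of the equator, on our event
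$$
d(v,\bu_-(0,z))\le\vartheta(0,z)\le\sqrt\varepsilon,\qquad d(w,\bu_+(\ell,z))\le\vartheta(\ell,z)\le\Lambda^2\sqrt\varepsilon .
$$
Hence $|T(\ell,0;z)v\wedge w|\le3\Lambda^3\sqrt\varepsilon$. Variation of constants gives $\|T(\ell,0;z)-T(\ell,0;E)\|\le\varepsilon\ell\Lambda$. If $C_1$ is large, we conclude that $|T(\ell,0;E)v\wedge w|\le1/(2\Lambda)$.

Let $(t_{ab})$ be the matrix of $T(\ell,0;E)$ from the basis $(v,v^\perp)$ to the basis $(w,w^\perp)$. All entries are at most $\Lambda$ in modulus, and on our event $|t_{21}|\le1/(2\Lambda)$. Thus $\frac12\le t_{11}t_{22}\le\frac32$, and $2^k\le|t_{11}|<2^{k+1}$ for one of at most $C\ell$ integers $k$. Given $k$, choose $p,q>0$ with $pq=2^{-k}$ and $p/q=1/\Lambda$. Then
$$
\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix}\begin{pmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{pmatrix}\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix}
=\begin{pmatrix}2^{-k}t_{11}&t_{12}/\Lambda\\ \Lambda t_{21}&2^kt_{22}\end{pmatrix}
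$$
has norm at most $3$. By \eqref{anti}, for each $k$ this has conditional probability at most $3\|K_{0,\ell}(E)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{specloc}]
It suffices to treat one interval $I$ and one $\zeta$. Choose $\zeta'\in(\zeta,1-2\alpha)$ and $\beta>0$ with $\beta N<1-2\alpha-\zeta'$, and put $\delta_j=2^{-\beta j}$. Apply Proposition~\ref{norms}(b) with $\delta=\delta_j$ to $(x,y)=(0,2^j)$ and $(-2^j,0)$. Let $Z_j$ be the union of the two resulting sets, and let
$$
B_j=\{E\in I:\dist(E,Z_j)<2\delta_j\}.
$$
Both values of $S$ are at least a constant times $2^{(1-2\alpha)j}$. So, for large $j$, both sums of the $\gamma_n$ are at least $2^{\zeta'j}$ on $(I\setminus B_j)_{\delta_j}$. By Proposition~\ref{master} and \eqref{product}, for large $j$,
\begin{align}
\rho(0,y;I\setminus B_j)&\le e^{-2|y|^\zeta}&&\text{for }2^j\le|y|<2^{j+1},\label{offB}\\
\|K_{0,2^j}(E)\|&\le\exp(-2^{\zeta'j}/4)&&\text{for }E\in I\setminus B_j.\label{offB2}
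\end{align}

We claim that there is a finite set $\mathcal E$ with
\begin{equation}\label{null}
\bar\mu\Big(\big(\limsup_{j\to\infty}B_j\big)\setminus\mathcal E\Big)=0 .
\end{equation}
Let $i$ be large and $j\ge4^i$, so that $4\delta_j\le e^{-C_12^i}$. The set $B_j\setminus B_i$ is covered by at most $2N$ intervals of radius $4\delta_j$ with centers in $I\setminus B_i$. Lemma~\ref{wegner} with $\ell=2^i$ and \eqref{offB2} give
\begin{equation}\label{twoscale}
\bar\mu(B_j\setminus B_i)\le\exp(-2^{\zeta i}).
\end{equation}
Starting from a large $i_0$, define an increasing sequence by $i_{k+1}=\lfloor2^{\zeta i_k/2}\rfloor$. Put $p(j)=i_k$ for $4^{i_k}\le j<4^{i_{k+1}}$. If $i_0$ is large enough, then $4^{i_k}\le i_{k+2}<4^{i_{k+1}}$, that is, $p(i_{k+2})=i_k$. By \eqref{twoscale},
$$
\sum_{j\ge4^{i_0}}\bar\mu(B_j\setminus B_{p(j)})\le\sum_k4^{i_{k+1}}\exp(-i_{k+1}^2)<\infty .
$$
By the Borel-Cantelli lemma, $\bar\mu$-almost every $E$ has the property that, for all large $j$, $E\in B_j$ implies $E\in B_{p(j)}$. If such an $E$ lies in infinitely many $B_j$, it lies in $B_{i_k}$ for infinitely many $k$ of one parity. Descending by $p(i_{k+2})=i_k$, it lies in $B_{i_k}$ for all large $k$ of that parity. Thus \eqref{null} holds with
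$$
\mathcal E=\liminf_{k\to\infty}B_{i_{2k}}\ \cup\ \liminf_{k\to\infty}B_{i_{2k+1}} .
$$
Among any $2N+1$ points of $B_j$, two are within $4\delta_j$ of each other. Hence $\mathcal E$ has at most $4N$ points, and the claim is proved.

By \eqref{null} and Lemma~\ref{weyl}, the spectral projection of $H_\omega$ for $(\limsup B_j)\setminus\mathcal E$ vanishes almost surely. The rest of $I\setminus\mathcal E$ is covered by the sets $X_m=I\setminus\bigcup_{j\ge m}B_j$. By \eqref{offB}, almost surely, for every $m$,
$$
\sum_{y\in\Z}e^{|y|^\zeta}\sup_{|g|\le\chi_{X_m}}\|\chi_yg(H_\omega)\chi_0\|<\infty .
$$
Take $g(E)=e^{-itE}\chi_{X_m}(E)$. The RAGE theorem \cite[Section~5.2]{teschl} shows that the range of $\chi_{X_m}(H_\omega)\chi_0$ lies in the pure point subspace. By Lemma~\ref{weyl}, $H_\omega$ then has no continuous part in $X_m$. Since $\mathcal E$ is finite, it has none in $I$. Finally, if $\psi$ is a normalized eigenfunction with eigenvalue $E\in X_m$, the choice $g=\chi_{\{E\}}$ gives $\|\chi_0\psi\|\|\chi_y\psi\|=O(e^{-|y|^\zeta})$. Lemma~\ref{apriori} turns this into the pointwise bound.
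\end{proof}

\section{A Quantitative Contraction Estimate}\label{s.gap}

We first measure how far two matrices are from having a common almost invariant vector in $\mathcal H$. For $g_1,g_2\in\SL_2(\R)$ let
$$
\Delta(g_1,g_2)=\det(g_1^2g_2^2-g_2^2g_1^2).
$$

\begin{lemma}\label{twomat}
Let $0<a_i\le C_0$ and $\|g_i-1\|\le C_0a_i$ for $i=1,2$. Then every unit vector $\phi\in\mathcal H$ satisfies
$$
\max_{i=1,2}\frac{\|\Pi(g_i)\phi-\phi\|}{a_i}\ge c\,\Big(\frac{|\Delta(g_1,g_2)|}{a_1^2a_2^2}\Big)^3 ,
$$
where $c>0$ depends only on $C_0$.
\end{lemma}

\begin{proof}
\emph{The case $a_1=a_2=1$.} Write $\epsilon$ for the left-hand side, $h_i=g_i^2$ and $\Delta=\Delta(g_1,g_2)$. Since $|\Delta|\le C$, we may assume that $\epsilon$ is small and $\Delta\neq0$.

There is a word $h$ of length at most $8$ in $g_1^{\pm1},g_2^{\pm1}$ with $|\tr h|\ge2+c|\Delta|$. If $\Delta<0$, this follows from $\Delta=2-\tr(h_1h_2h_1^{-1}h_2^{-1})$. If $\Delta>0$, let $X_i$ be the traceless part of $h_i$. The form $(X,Y)=\frac12\tr XY$ on traceless matrices has signature $(2,1)$, and
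$$
\Delta=4\big((X_1,X_1)(X_2,X_2)-(X_1,X_2)^2\big).
$$
So $X_1,X_2$ span a definite plane, which must be positive definite. Hence $\frac14(\tr h_1)^2-1=(X_1,X_1)\ge c\Delta$, and we take $h=h_1$.

Let $m$ be the probability measure with density $|\phi|^2$ on the real projective line. Its image under $A\in\SL_2(\R)$ has density $|\Pi(A)\phi|^2$. If $A$ is a word of length at most $8$, the two densities differ by at most $16\epsilon$ in $L^1$.

Let $he_\pm=\xi^{\pm1}e_\pm$ with real unit vectors $e_\pm$ and $|\xi|\ge1+c|\Delta|$. The linear forms $s(v)=v\wedge e_-$ and $t(v)=v\wedge e_+$ satisfy $s\circ h=\xi s$ and $t\circ h=\xi^{-1}t$. For $\Psi=s^2/(s^2+t^2)$ we have, on unit vectors,
$$
\Psi\circ h-\Psi=\frac{(\xi^4-1)s^2t^2}{(\xi^4s^2+t^2)(s^2+t^2)}\ge\frac{1-\xi^{-4}}4\min(s^2,t^2).
$$
Integrating against $m$ gives $\int d(v,\{e_+,e_-\})^2\,dm(v)\le C\epsilon/|\Delta|$. By Chebyshev's inequality, there is $e\in\{e_+,e_-\}$ such that the closed ball $B$ about $e$ of radius $r=C(\epsilon/|\Delta|)^{1/2}$ has $m(B)\ge2/5$.

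As $\epsilon$ is small, each of $B$, $g_iB$, $g_i^2B$ has mass greater than $1/3$, so two of them meet. In every case $d(h_ie,e)\le Cr$. In the basis $(e,e^\perp)$, both $h_1$ and $h_2$ are therefore upper triangular up to an error $Cr$. For upper triangular matrices, $h_1h_2-h_2h_1$ has determinant zero. Thus $|\Delta|\le Cr$, which means $\epsilon\ge c|\Delta|^3$.

\emph{The general case.} The eigenvalues $\xi_i^{\pm1}$ of $h_i=g_i^2$ satisfy $|\xi_i^{\pm1}-1|\le\|h_i-1\|\le C_2a_i$. Let $a_*=C_2^{-1}\log(3/2)$ and $n_i=\lceil a_*/a_i\rceil$. Then $a_*\le n_ia_i\le C$ and $\|g_i^{n_i}\|\le C$. By the Cayley-Hamilton theorem, $h_i^{n_i}-p_ih_i$ is a multiple of the identity, where
$$
p_i=\sum_{k=0}^{n_i-1}\xi_i^{\,n_i-1-2k}.
$$
Each term is within $e^{C_2a_*}-1=1/2$ of $1$, so $|p_i|\ge n_i/2$. Hence
$$
|\Delta(g_1^{n_1},g_2^{n_2})|=|p_1p_2|^2|\Delta(g_1,g_2)|\ge c\,\frac{|\Delta(g_1,g_2)|}{a_1^2a_2^2}.
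$$
Also $\|\Pi(g_i^{n_i})\phi-\phi\|\le Ca_i^{-1}\|\Pi(g_i)\phi-\phi\|$. Now apply the first case to $g_1^{n_1},g_2^{n_2}$.
\end{proof}

We use this for two adjacent cells. Let $W\in L^\infty(-1,1)$ be real, $E\in\C$ and $\lambda=(\lambda_1,\lambda_1',\lambda_2,\lambda_2')\in\C^4$. Consider
\begin{equation}\label{twocell}
-u''+\big(W+\lambda_1f+\lambda_2f(\cdot-1)\big)u=Eu\qquad\text{on }[-1,1].
\end{equation}
Let $A_1$ and $A_2$ be its transfer matrices from $-1$ to $0$ and from $0$ to $1$, and let $u_v$ be the solution with $\bu_v(0)=v$. Define $A_1'$, $A_2'$ and $\tilde u_v$ in the same way from $\lambda_1',\lambda_2'$. Put
$$
g_1=A_1'A_1^{-1},\qquad g_2=A_2^{-1}A_2',
$$
$$
q_1(v)=\int_{-1}^0f\,u_v\tilde u_v,\qquad q_2(v)=\int_0^1f(\cdot-1)\,u_v\tilde u_v .
$$
Integrating the derivative of the Wronskian of $u_v$ and $\tilde u_v$ gives
\begin{equation}\label{wronsk}
v\wedge g_iv=(\lambda_i'-\lambda_i)\,q_i(v).
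\end{equation}
The resultant of two quadratic forms $k_iv_1^2+l_iv_1v_2+m_iv_2^2$, $i=1,2$, is
$$
(k_1m_2-k_2m_1)^2-(k_1l_2-k_2l_1)(l_1m_2-l_2m_1).
$$
It vanishes exactly when the forms have a common zero in $\C^2\setminus\{0\}$. Define
$$
D(W,E,\lambda)=(\tr g_1\,\tr g_2)^2\,\Res(q_1,q_2),
$$
an entire function of $(E,\lambda)$. Multiplying out shows that $\det(g_1g_2-g_2g_1)$ is minus the resultant of the forms $v\wedge g_iv$. Since $g_i^2=(\tr g_i)g_i-1$, \eqref{wronsk} yields
\begin{equation}\label{DeltaD}
\Delta(g_1,g_2)=-(\lambda_1-\lambda_1')^2(\lambda_2-\lambda_2')^2\,D(W,E,\lambda).
\end{equation}

Let $W^{(n)}$ be the restriction of $W_0(\cdot+n)$ to $(-1,1)$, and let $\omega'$ be an independent copy of $\omega$. If $s_n>0$, let $\tau_n$ be the probability measure on $[-M,M]^4$ that has density
$$
\frac{(\lambda_1-\lambda_1')^2(\lambda_2-\lambda_2')^2}{4\sigma_n^2\sigma_{n+1}^2}
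$$
with respect to the law of $(\omega_n,\omega_n',\omega_{n+1},\omega_{n+1}')$.

\begin{prop}\label{gap}
If $s_n>0$ and $E\in I_1$, then
$$
\gamma_n(E)\ge c\,s_n\int|D(W^{(n)},E,\lambda)|^6\,d\tau_n(\lambda).
$$
\end{prop}

\begin{proof}
Take $W=W^{(n)}$ and $\lambda=(\omega_n,\omega_n',\omega_{n+1},\omega_{n+1}')$ above, and let $K_i=\E\,\Pi(A_i)$. Then $K_{n-1,n+1}(E)=K_2K_1$, and this operator is non-zero by \eqref{anti}. Let $\psi$ be a unit vector with $b=\|K_2K_1\psi\|>0$, and put $\phi=K_1\psi/\|K_1\psi\|$. Then $\|K_2\phi\|\ge b$ and $\|K_1^*\phi\|\ge\langle\phi,K_1\psi\rangle\ge b$. Consequently
\begin{align*}
\E\|\Pi(g_1)\phi-\phi\|^2&=\E\|\Pi(A_1^{-1})\phi-\Pi(A_1'^{-1})\phi\|^2=2-2\|K_1^*\phi\|^2\le2(1-b^2),\\
\E\|\Pi(g_2)\phi-\phi\|^2&=\E\|\Pi(A_2')\phi-\Pi(A_2)\phi\|^2=2-2\|K_2\phi\|^2\le2(1-b^2).
\end{align*}
With $a_i=|\lambda_i-\lambda_i'|$ we have $\|g_i-1\|\le Ca_i$. Lemma~\ref{twomat} and \eqref{DeltaD} give
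$$
a_2^2\|\Pi(g_1)\phi-\phi\|^2+a_1^2\|\Pi(g_2)\phi-\phi\|^2\ge c\,a_1^2a_2^2|D|^6,
$$
which also holds trivially if $a_1a_2=0$. The pairs $(a_1,g_1)$ and $(a_2,g_2)$ are independent, so taking expectations yields
$$
(\sigma_n^2+\sigma_{n+1}^2)(1-b^2)\ge c\,\sigma_n^2\sigma_{n+1}^2\int|D|^6\,d\tau_n .
$$
Now let $b$ tend to $\|K_2K_1\|$.
\end{proof}

\section{Uniformity in the Background}\label{s.background}

Let $\mathcal B$ be the closed ball about $0$ in real $L^\infty(-1,1)$ whose radius is our bound for $\|W_0\|_\infty$. We give it the weak-$*$ topology, in which it is compact and metrizable. This compactness replaces the norm compactness assumed in \cite{ds}.

\begin{lemma}\label{uniform}
{\rm (a)} $D$ is continuous on $\mathcal B\times\C\times\C^4$.

{\rm (b)} There are $N_0\ge1$ and $c_2>0$ with the following property. For each $W\in\mathcal B$ and $\lambda\in[-M,M]^4$ there is a set $Z(W,\lambda)\subset\R$ of at most $N_0$ points such that
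$$
|D(W,E,\lambda)|\ge c_2\delta^{N_0}\quad\text{if }0<\delta\le1,\ E\in I_1,\ \dist(E,Z(W,\lambda))\ge\delta/2 .
$$
\end{lemma}

\begin{proof}
(a) Along a convergent sequence of parameters, the solutions of \eqref{twocell} with given initial data are bounded together with their first two derivatives. They are therefore precompact in $C^1[-1,1]$. Weak-$*$ convergence lets us pass to the limit in the integrated equation, so every limit point is the solution for the limiting parameters. Thus the solutions converge in $C^1$, and so do the quantities that define $D$.

(b) Fix $(W^0,\lambda^0)$. By Proposition~\ref{nonzero}(b), there is an open disc containing $I_1$ on whose boundary $D(W^0,\cdot,\lambda^0)$ has no zero. For $(W,\lambda)$ near $(W^0,\lambda^0)$, part (a) gives a uniform lower bound for $|D|$ on this boundary. By Rouch\'e's theorem, the number $k$ of zeros $z_1,\dots,z_k$ in the disc is constant there. The minimum principle for $D/\prod(E-z_j)$ gives $|D(W,E,\lambda)|\ge c\prod_j|E-\re z_j|$ on $I_1$. Finitely many such neighborhoods cover $\mathcal B\times[-M,M]^4$.
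\end{proof}

\begin{proof}[Proof of Proposition~\ref{norms}]
(a) Here $\tau_n=\tau$ and $s_n>0$ do not depend on $n$. By Proposition~\ref{nonzero}(a), for $W\in\mathcal B$ and $E\in I_1$ the entire function
$$
\lambda\mapsto(\lambda_1-\lambda_1')(\lambda_2-\lambda_2')D(W,E,\lambda)
$$
is not identically zero. The set $\supp\nu$ has an accumulation point. By the identity theorem, applied to one variable at a time, the function cannot vanish on all of $(\supp\nu)^4$. So $\int|D(W,E,\lambda)|^6d\tau$ is positive. It is continuous on the compact set $\mathcal B\times I_1$, hence bounded below, and Proposition~\ref{gap} applies.

(b) We may assume $S(x,y)>0$. Choose $n\in(x,y)$ at random with probability $s_n/S(x,y)$, and then $\lambda$ with law $\tau_n$. Call $E\in I_1$ \emph{bad} if the event $\{|D(W^{(n)},E,\lambda)|<c_2\delta^{N_0}\}$ has probability greater than $1/2$. Suppose that $k$ bad energies have mutual distances at least $\delta$. By Lemma~\ref{uniform}(b), each $(n,\lambda)$ belongs to at most $N_0$ of the corresponding events, so $k\le2N_0$.

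Let $Z$ be a maximal family of this kind. An energy $E\in I_1$ with $\dist(E,Z)\ge\delta$ is not bad, and Proposition~\ref{gap} gives $\sum_{x<n<y}\gamma_n(E)\ge c\,\delta^{6N_0}S(x,y)$. Take $N=6N_0$.
\end{proof}

\section{Distributions with Finite Support}\label{s.finite}

It is well known that critical energies cause transport \cite{jss,dls}. We show that every finitely supported distribution admits one, and then estimate the correlator directly.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\supp\nu=\{\lambda_1,\dots,\lambda_m\}$. At energy $1$, the free transfer matrix across an interval of length $t$ is a rotation $O_t$, and $O_{t+\pi}=-O_t$. Call a compactly supported potential \emph{transparent} if its transfer matrix at energy $1$, across an interval containing its support, is a rotation.

Start with $h_0=\chi_{[0,1]}$. Suppose that $h_{j-1}\ge0$ is supported in $[0,b]$ and that $\lambda_ih_{j-1}$ is transparent for $i<j$. Let $A$ be the transfer matrix of $\lambda_jh_{j-1}$ across $[0,b]$. Choose $t\in[0,\pi]$ with $\tr(O_tA)=0$, so that $(O_tA)^2=-1$. For $h_j=h_{j-1}+h_{j-1}(\cdot-b-t)$, all $\lambda_ih_j$ with $i\le j$ are then transparent.

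Let $\supp h_m\subset[0,k]$, and put $f(x)=k^2h_m(k(x+1))$, $E_0=k^2$ and $E_{max}=E_0+1$. At energy $E_0$ the transfer matrix across each cell preserves $k^2u^2+u'^2$. Hence $\|T(t,s;E_0)\|\le C$ for all $s,t$ and all $\omega\in(\supp\nu)^\Z$. Let $y\ge1$ and $z=E_0+i/y$. Variation of constants and Gronwall's inequality give $\|T(t,s;z)\|\le C$ for $s,t\in[0,y]$. By the formula for the Green function and Lemma~\ref{apriori},
$$
\|\chi_0(H_\omega-z)^{-1}\chi_y\|=\frac{\|\chi_0u_-\|\,\|\chi_yu_+\|}{|\mathcal W(z)|}\ge c\,\frac{R_-(0,z)R_+(0,z)}{|\mathcal W(z)|}\ge c .
$$
As $y\to\infty$, the operator $\chi_0\chi_{\R\setminus I}(H_\omega)(H_\omega-z)^{-1}$ converges in norm to a compact operator, while $\chi_y\to0$ strongly. So the energies outside $I$ contribute $o(1)$ to the left-hand side. The function $g(E)=y^{-1}\chi_I(E)/(E-z)$ satisfies $|g|\le\chi_I$. Therefore
$$
\liminf_{y\to\infty}\,y\sup_{|g|\le\chi_I}\|\chi_0g(H_\omega)\chi_y\|\ge c
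$$
almost surely, and Fatou's lemma finishes the proof.
\end{proof}

\begin{appendix}

\section{Non-Vanishing of the Function $D$}\label{s.appA}

Inverse spectral theory was used in \cite{dss} to show that critical energies are discrete for a periodic background. Part (b) below plays the same role here. The Volterra argument in its proof is the classical one for products of solutions; compare \cite{hl}.

\begin{prop}\label{nonzero}
Let $W\in L^\infty(-1,1)$ be real.

{\rm (a)} For every $E\in\R$, the function $D(W,E,\cdot)$ is not identically zero.

{\rm (b)} For every $\lambda\in\R^4$, the function $D(W,\cdot,\lambda)$ is not identically zero.
\end{prop}

\begin{proof}
Write $f_2=f(\cdot-1)$.

(a) We claim that no $v\in\C^2\setminus\{0\}$ is a zero of $q_2$ for all $(\lambda_2,\lambda_2')$. Suppose that $v$ is one, and set $\lambda_2=0$. By \eqref{wronsk}, $g_2v=\xi(\lambda_2')v$, where $\xi$ is entire and has no zeros. Its order is at most $1/2$ (Lemma~\ref{apriori}), so Hadamard's theorem gives $\xi\equiv\xi(0)=1$. For real $\lambda_2'$ the matrix $g_2$ is real. Passing to the real or imaginary part, we may assume that $v$ is real.

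The Cauchy data of $\tilde u_v$ at $0$ and at $1$ are then independent of $\lambda_2'\in\R$. The increment of its Pr\"ufer phase over $[0,1]$ is continuous in $\lambda_2'$ and constant modulo $2\pi$, hence constant. So the number of zeros of $\tilde u_v$ in $[0,1]$ is bounded in $\lambda_2'$.

On the other hand, for any $k$ there are $2k$ disjoint open subintervals of $[0,1]$ on none of which $f_2$ vanishes almost everywhere. Each supports a real test function $\varphi$ with $\int f_2\varphi^2\ne0$, and $k$ of these integrals have the same sign. For $\lambda_2'$ large and of the opposite sign,
$$
\int\big(\varphi'^2+(W+\lambda_2'f_2-E)\varphi^2\big)<0
$$
for these $k$ functions. By Sturm's theory, every real solution then has a zero in each of the $k$ intervals. This contradiction proves the claim. By reflection it also holds for $q_1$.

In particular we can fix $(\lambda_1,\lambda_1')$ for which $q_1$ is not the zero form. Its zeros are the multiples of two vectors $v,w$, possibly equal. By the claim, the entire function $q_2(v)q_2(w)$ of $(\lambda_2,\lambda_2')$ is not identically zero, so neither is $\Res(q_1,q_2)$. Finally, $\tr g_i=2$ when $\lambda_i=\lambda_i'$. Thus $D$ is a product of non-zero entire functions.

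(b) As $E=k^2\to+\infty$, the matrices $A_i$ and $A_i'$, written in the coordinates $(u,u'/k)$, differ from the same rotation by $O(1/k)$. So $\tr g_i\to2$. It remains to find one $E$ at which $q_1$ and $q_2$ have no common zero. We take $E=-\kappa^2$ with $\kappa$ large. In this proof, constants may depend on $W$ and $\lambda$.

Let $\varphi$ and $\psi$ solve \eqref{twocell} on $[0,1]$ with $\varphi(0)=1$, $\varphi'(0)=0$ and $\psi(0)=1$, $\psi(1)=0$. Comparison with constant potentials gives, for large $\kappa$,
$$
0<\varphi(t)\le e^{(\kappa+1)t},\qquad 0\le\psi(t)\le e^{-(\kappa-1)t},\qquad\psi'(0)<0 .
$$
Define $\tilde\varphi,\tilde\psi$ in the same way from $\lambda_2'$, and let $J_2(\kappa)=\int_0^1f_2\varphi\tilde\varphi$.

Suppose that $v\ne0$ and $\re(v_1\bar v_2)\ge0$. Then $u_v$ is not a multiple of $\psi$, so $u_v=a(\varphi+b\psi)$ with $a\ne0$. The condition on $v$ reads $\re b+|b|^2\le0$, which forces $|b|\le1$. The same holds for $\tilde u_v=\tilde a(\tilde\varphi+\tilde b\tilde\psi)$. Therefore
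$$
\big|q_2(v)/(a\tilde a)-J_2(\kappa)\big|\le C .
$$
So if $|J_2(\kappa)|>C$, every non-trivial zero of $q_2$ has $\re(v_1\bar v_2)<0$. Reflection gives an analogous function $J_1$ such that, if $|J_1(\kappa)|>C$, every non-trivial zero of $q_1$ has $\re(v_1\bar v_2)>0$. It now suffices to make $|J_1|$ and $|J_2|$ large simultaneously.

By Lemma~\ref{transf}, $\varphi(t)$ and $\tilde\varphi(t)$ are integrals of $e^{\kappa s}$ against measures of the form $\frac12(\delta_t+\delta_{-t})$ plus a bounded density on $[-t,t]$. Convolving these measures gives
$$
\varphi(t)\tilde\varphi(t)=\frac12+\frac14\big(e^{2\kappa t}+e^{-2\kappa t}\big)+\int_{-2t}^{2t}P(t,s)e^{\kappa s}\,ds,
$$
with $P$ bounded and independent of $\kappa$. Hence $J_2(\kappa)=\int e^{\kappa s}dm_2(s)$ for a finite signed measure $m_2$ on $[-2,2]$, whose density on $(0,2)$ is
$$
\frac18f_2(s/2)+\int_{s/2}^1P(t,s)f_2(t)\,dt .
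$$
If this density vanished almost everywhere, Gronwall's inequality would give $f_2=0$. So $b_2=\max\supp m_2>0$. Likewise $J_1$ comes from a measure $m_1$ with $b_1=\max\supp m_1>0$. By Lemma~\ref{titch}, $\kappa^{-1}\log|J_1J_2|\to b_1+b_2$ along some sequence $\kappa\to\infty$. Since $|J_i(\kappa)|\le Ce^{b_i\kappa}$, both $|J_1|$ and $|J_2|$ tend to infinity along this sequence.
\end{proof}

\section{Classical Facts}\label{s.appB}

The first lemma follows from Gronwall's inequality and, for the lower bound, from comparing $u$ with its tangent line at $t$. Lemma~\ref{weyl} is part of Weyl-Titchmarsh theory \cite[Chapter~9]{teschl}. Lemma~\ref{kolm} follows from the Poisson representation of the positive harmonic function $\re(-i\mathcal G)^s\ge\cos(\pi s/2)|\mathcal G|^s$. Lemma~\ref{transf} is the transformation operator formula \cite[Section~1.3]{fy}. Lemma~\ref{titch} combines the Paley-Wiener and Phragm\'en-Lindel\"of theorems with Titchmarsh's convolution theorem \cite[Theorem~4.3.3]{hor}.

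\begin{lemma}\label{apriori}
Let $u''=qu$ with $q$ complex-valued, $|q|\le\Gamma$ and $\Gamma\ge1$. Then $|\bu(t)|\le e^{\Gamma|t-s|}|\bu(s)|$ and $|\bu(t)|\le\sqrt\Gamma\,e^{\sqrt\Gamma|t-s|}|\bu(s)|$. Moreover,
$$
c|\bu(t)|^2\le\int_{t-1}^t|u|^2\le C|\bu(t)|^2,
$$
with $c,C>0$ depending only on $\Gamma$.
\end{lemma}

\begin{lemma}\label{weyl}
The resolvent has kernel $u_-(s,z)u_+(t,z)/\mathcal W(z)$ for $s\le t$, and $G(\bu_-(t,z),\bu_+(t,z))$ is the trace of the Weyl matrix at $t$. For $L<\infty$ its representing measure is
$$
\mu_t=\sum_k\big(|\psi_k(t)|^2+|\psi_k'(t)|^2\big)\delta_{E_k}.
$$
For $L=\infty$ the eigenvalues are simple, and for every Borel set $X$ the conditions $\mu_0(X)=0$, $\chi_X(H_\omega)=0$ and $\chi_X(H_\omega)\chi_0=0$ are equivalent.
\end{lemma}

\begin{lemma}\label{kolm}
If $\mathcal G$ is a Herglotz function and $0<s<1$, then
$$
\int_\R|\mathcal G(E+i0)|^s\frac{dE}{\pi(1+E^2)}\le\frac{|\mathcal G(i)|^s}{\cos(\pi s/2)} .
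$$
\end{lemma}

\begin{lemma}\label{transf}
For real $q\in L^\infty(0,1)$ there is a continuous function $\mathsf K$ on $\{0\le s\le t\le1\}$ such that, for every $\kappa$, the solution of $-\varphi''+q\varphi=-\kappa^2\varphi$ with $\varphi(0)=1$, $\varphi'(0)=0$ is
$$
\varphi(t)=\cosh\kappa t+\int_0^t\mathsf K(t,s)\cosh\kappa s\,ds .
$$
\end{lemma}

\begin{lemma}\label{titch}
Let $m_1,m_2$ be non-zero finite signed measures on $\R$ with compact support. Then
$$
\limsup_{\kappa\to+\infty}\frac1\kappa\log\Big|\int e^{\kappa s}dm_1(s)\int e^{\kappa s}dm_2(s)\Big|=\max\supp m_1+\max\supp m_2 .
$$
\end{lemma}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{aenss} M.\ Aizenman, A.\ Elgart, S.\ Naboko, J.\ Schenker, G.\ Stolz, Moment analysis for localization in random Schr\"odinger operators, \textit{Invent.\ Math.}\ \textbf{163} (2006), 343--413

\bibitem{ad} A.\ Avila, D.\ Damanik, Pure point spectrum is generic, arXiv:2606.12121

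\bibitem{bmt} O.\ Bourget, G.\ R.\ Moreno Flores, A.\ Taarabt, Dynamical localization for the one-dimensional continuum Anderson model in a decaying random potential, arXiv:2001.02197

\bibitem{car} R.\ Carmona, One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types, \textit{J.\ Funct.\ Anal.}\ \textbf{51} (1983), 229--258

\bibitem{ckm} R.\ Carmona, A.\ Klein, F.\ Martinelli, Anderson localization for Bernoulli and other singular potentials, \textit{Commun.\ Math.\ Phys.}\ \textbf{108} (1987), 41--66

\bibitem{dgk} D.\ Damanik, A.\ Gorodetski, V.\ Kleptsyn, Localization for random Schr\"odinger operators defined by block factors, arXiv:2504.08153

\bibitem{dls} D.\ Damanik, D.\ Lenz, G.\ Stolz, Lower transport bounds for one-dimensional continuum Schr\"odinger operators, \textit{Math.\ Ann.}\ \textbf{336} (2006), 361--389

\bibitem{dss} D.\ Damanik, R.\ Sims, G.\ Stolz, Localization for one-dimensional, continuum, Bernoulli-Anderson models, \textit{Duke Math.\ J.}\ \textbf{114} (2002), 59--100

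\bibitem{ds} D.\ Damanik, G.\ Stolz, A continuum version of the Kunz-Souillard approach to localization in one dimension, \textit{J.\ Reine Angew.\ Math.}\ \textbf{660} (2011), 99--130; arXiv:0912.3568

\bibitem{dk} P.\ Deift, R.\ Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, \textit{Commun.\ Math.\ Phys.}\ \textbf{203} (1999), 341--347

\bibitem{fy} G.\ Freiling, V.\ Yurko, \textit{Inverse Sturm-Liouville Problems and Their Applications}, Nova Science, Huntington, NY, 2001

\bibitem{fur} H.\ Furstenberg, Noncommuting random products, \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{108} (1963), 377--428

\bibitem{gz} L.\ Ge, X.\ Zhao, Exponential dynamical localization in expectation for the one dimensional Anderson model, \textit{J.\ Spectr.\ Theory} \textbf{10} (2020), 887--904

\bibitem{gol} I.\ Goldsheid, Exponential growth of products of non-stationary Markov-dependent matrices, arXiv:2008.11050

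\bibitem{gk} A.\ Gorodetski, V.\ Kleptsyn, Non-stationary Anderson localization, \textit{Commun.\ Amer.\ Math.\ Soc.}\ \textbf{5} (2025); arXiv:2403.15970

\bibitem{hss} E.\ Hamza, R.\ Sims, G.\ Stolz, A note on fractional moments for the one-dimensional continuum Anderson model, \textit{J.\ Math.\ Anal.\ Appl.}\ \textbf{365} (2010), 435--446

\bibitem{hl} H.\ Hochstadt, B.\ Lieberman, An inverse Sturm-Liouville problem with mixed given data, \textit{SIAM J.\ Appl.\ Math.}\ \textbf{34} (1978), 676--680

\bibitem{hor} L.\ H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, Springer-Verlag, Berlin, 1983

\bibitem{jss} S.\ Jitomirskaya, H.\ Schulz-Baldes, G.\ Stolz, Delocalization in random polymer models, \textit{Commun.\ Math.\ Phys.}\ \textbf{233} (2003), 27--48

\bibitem{kls} A.\ Kiselev, Y.\ Last, B.\ Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, \textit{Commun.\ Math.\ Phys.}\ \textbf{194} (1998), 1--45

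\bibitem{ks} H.\ Kunz, B.\ Souillard, Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires, \textit{Commun.\ Math.\ Phys.}\ \textbf{78} (1980), 201--246

\bibitem{svw} C.\ Shubin, R.\ Vakilian, T.\ Wolff, Some harmonic analysis questions suggested by Anderson-Bernoulli models, \textit{Geom.\ Funct.\ Anal.}\ \textbf{8} (1998), 932--964

\bibitem{simon} B.\ Simon, Some Jacobi matrices with decaying potential and dense point spectrum, \textit{Commun.\ Math.\ Phys.}\ \textbf{87} (1982), 253--258

\bibitem{teschl} G.\ Teschl, \textit{Mathematical Methods in Quantum Mechanics}, 2nd ed., Graduate Studies in Mathematics~\textbf{157}, Amer.\ Math.\ Soc., Providence, RI, 2014

\end{thebibliography}
\end{document}
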